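\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\re}{Re}

\begin{document}

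\title{On the sharp form of the colorful Goodman--Pollack transversal theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0\le r\le k<d$, let $\FF\in\{\R,\C\}$, and put $N=\dim_\R(\FF)(d-k)(r+1)$. Sadovek proved that if all independent sets of a matroid on a family of compact convex sets in $\FF^d$ are consistent with a point configuration in $\FF^r$, then some $k$-flat misses only a subfamily of rank at most $N$. We prove that, for every $t\ge N$, some $k$-flat misses only a subfamily of rank at most $t$ as soon as fewer than $\binom{t+1}{N+1}$ independent sets of size $N+1$ are inconsistent. Moreover, one flat can serve several families at once. The number of exceptions is best possible for $r=k$ and all $t$, and the rank $N$ is best possible for all $r$, $k$, and $d$.
As applications we obtain fractional and colorful fractional Goodman--Pollack theorems, with constants that are optimal for $r=k$, and a Dol'nikov-type theorem in which a single flat meets a color class of each of $k+1$ families.
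The proofs combine Koszul complexes of matroids with Stiefel--Whitney classes. For the lower bound we construct $m$-wise intersecting convex sets in $\R^d$ without a transversal of codimension $m$, for all $1\le m\le d$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection*{History and context}

Fix a field $\FF\in\{\R,\C\}$ and integers $0\le k<d$. A \emph{$k$-flat} is a $k$-dimensional $\FF$-affine subspace of $\FF^d$, and it is a \emph{$k$-transversal} to a family of sets if it meets all of them. Our families are finite and their members are nonempty. Repetitions are allowed, and copies of a set count as different members.

Whether a family of convex sets in $\R^d$ has a $k$-transversal is decided by Helly's theorem for $k=0$ and by the theorem of Goodman, Pollack, and Wenger~\cite{GP,PW,Wenger} for $k=d-1$. Goodman and Pollack~\cite{GP} asked for a criterion in the other dimensions, and McGinnis and Sadovek~\cite{MS} found one, over both fields. It compares the family with an auxiliary point configuration by means of the following notion.

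\begin{definition}\label{def:consistent}
Let $\F$ be a family of convex sets in $\FF^d$ and let $\phi\colon\F\to\FF^r$ be a function. A subfamily $\I\subseteq\F$ is \emph{$\phi$-consistent} if, for all scalars $a_{j,F}\in\FF$ that are not all zero and satisfy
\[
\sum_{F\in\I}a_{j,F}=0,\quad \sum_{F\in\I}a_{j,F}\phi(F)=0\qquad\text{for } j=1,\dots,d-k,
\]
one can find real numbers $\lambda_F\ge0$ and points $q_F\in F$ such that some $\lambda_Fa_{j,F}$ is nonzero and
\[
\sum_{F\in\I}\lambda_Fa_{j,F}=0,\quad \sum_{F\in\I}\lambda_Fa_{j,F}q_F=0\qquad\text{for } j=1,\dots,d-k.
\]
\end{definition}

Dependencies can be extended by zeros, so the $\phi$-consistent subfamilies form a simplicial complex, which we denote by $K_\phi$. We write
\[
N(r)=\dim_\R(\FF)\cdot(d-k)(r+1).
\]
The criterion of~\cite{MS} says that a family of compact convex sets has a $k$-transversal exactly when, for some $\phi\colon\F\to\FF^k$, all subfamilies of size at most $N(k)+1$ are $\phi$-consistent. Sadovek recently proved a matroidal version.

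\begin{theorem}[{Sadovek~\cite[Thm.~1.6]{Sadovek}}]\label{thm:sadovek}
Let $0\le r\le k$, let $M$ be a matroid on a family $\F$ of compact convex sets in $\FF^d$, and let $\phi\colon\F\to\FF^r$. If every independent set of $M$ is $\phi$-consistent, then some subfamily $\G\subseteq\F$ with $\rank(\F\setminus\G)\le N(r)$ has a $k$-transversal.
\end{theorem}

Given a coloring of $\F$, call a subfamily \emph{rainbow} if its members have distinct colors. The rainbow subfamilies form the \emph{partition matroid} of the coloring. For this matroid the theorem says that if there are $N(r)+1$ colors and all rainbow subfamilies are consistent, then a color class has a $k$-transversal. Over $\R$, the case $k=0$ of Theorem~\ref{thm:sadovek} is the extension by Kalai and Meshulam~\cite{KM} of Lov\'asz's colorful Helly theorem~\cite{Barany}, and the case $k=d-1$ is due to Holmsen~\cite{Holmsen,CGH}. Sober\'on~\cite{Soberon} has since replaced the matroid by a \emph{selection structure}, that is, a simplicial complex with a family of ``large'' vertex sets that satisfies a connectivity axiom and a completion axiom.

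Two questions remain. Is $N(r)$ the right number? And what survives if some independent sets are inconsistent? For $k=0$ the second question belongs to the theory of fractional Helly theorems. The optimal uncolored bound is due to Eckhoff~\cite{Eckhoff} and Kalai~\cite{Kalai}. The optimal colorful bound is due to Bulavka, Goodarzi, and Tancer~\cite{BGT}, and McGinnis~\cite{McGinnis} recently extended it to Leray complexes. Alon and Kalai~\cite{AK} proved a fractional theorem for real hyperplanes. By contrast, already for lines in $\R^3$ there is no fractional theorem whose hypothesis is only that many small subfamilies have a transversal~\cite{AKMM}.

\subsection*{Our main result}

We show that Theorem~\ref{thm:sadovek} is the first case of a sharp trade-off between the number of inconsistent independent sets and the rank of the sets that are missed.

\begin{theorem}\label{thm:main}
Let $0\le r\le k$ and $t\ge N=N(r)$ be integers, let $M$ be a matroid on a family $\F$ of compact convex sets in $\FF^d$, and let $\phi\colon\F\to\FF^r$. Suppose that fewer than
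\[
\binom{t+1}{N+1}
\]
independent sets of size $N+1$ fail to be $\phi$-consistent. Then some subfamily $\G\subseteq\F$ with $\rank(\F\setminus\G)\le t$ has a $k$-transversal.
\end{theorem}

Taking $t=N$ gives Theorem~\ref{thm:sadovek}. For general matroids and $t>N$ we have not seen the statement even when $k=0$. The next theorem shows that the result cannot be improved in the Goodman--Pollack case $r=k$, and it answers the first question above for all values of the parameters.

\begin{theorem}\label{thm:sharp}
Let $0\le r\le k$ and $N=N(r)$. In each of the following cases there are a colored family $\F$ of compact convex sets in $\FF^d$ and a function $\phi\colon\F\to\FF^r$ such that no color class has a $k$-transversal.
\begin{enumerate}
\item[(a)] We have $r=k$, there are $t+1$ colors for an arbitrary $t\ge N$, and exactly $\binom{t+1}{N+1}$ rainbow subfamilies of size $N+1$ fail to be $\phi$-consistent.
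\item[(b)] The number $r$ is arbitrary, there are $N$ colors, and all rainbow subfamilies are $\phi$-consistent.
\end{enumerate}
\end{theorem}

In these examples $\F\setminus\G$ has full rank in the partition matroid whenever $\G$ has a $k$-transversal. Thus $N(r)$ cannot be lowered in Theorem~\ref{thm:sadovek}, and its colorful case needs all $N(r)+1$ colors.

The proof of Theorem~\ref{thm:main} also gives the following corollary. For $k=0$ and $\FF=\R$ it recovers the bound of Eckhoff and Kalai on intersecting $(d+1)$-tuples and the colorful bound of Bulavka, Goodarzi, and Tancer.

\begin{corollary}\label{cor:fractional}
Let $0\le r\le k$, $N=N(r)$, $0<\alpha\le1$, and $\beta=1-(1-\alpha)^{1/(N+1)}$. Let $\F$ be a family of $n\ge N+1$ compact convex sets in $\FF^d$ and let $\phi\colon\F\to\FF^r$.
\begin{enumerate}
\item[(a)] If $0\le b\le n$ is an integer and more than $\binom n{N+1}-\binom{n-b}{N+1}$ subfamilies of size $N+1$ are $\phi$-consistent, then some $N+b+1$ members have a $k$-transversal. In particular, if at least $\alpha\binom n{N+1}$ are $\phi$-consistent, then some $k$-flat meets at least $\beta n$ members.
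\item[(b)] If $\F$ is partitioned into nonempty color classes $\CC_1,\dots,\CC_{N+1}$ and at least $\alpha\prod_j|\CC_j|$ rainbow subfamilies of size $N+1$ are $\phi$-consistent, then for some $j$ there is a $k$-flat meeting at least $\beta|\CC_j|$ members of $\CC_j$.
\end{enumerate}
For $r=k$, the threshold in {\rm(a)} and the constant $\beta$ in both parts are best possible.
\end{corollary}

When $r<k$, the flat in Theorem~\ref{thm:main} has room to spare, and this room can be spent on further families. We prove the main theorem in this stronger form.

\begin{theorem}\label{thm:several}
Let $r_1,\dots,r_s\ge0$ satisfy $\sum_i(r_i+1)\le k+1$. For each $i$, suppose that $r_i$, $t_i$, $\F_i$, $M_i$, and $\phi_i$ satisfy the hypotheses of Theorem~\ref{thm:main}. Then there is one $k$-flat such that, for every $i$, the members of $\F_i$ that it misses have rank at most $t_i$ in $M_i$.
\end{theorem}

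All these upper bounds come from Theorem~\ref{thm:general}, which also covers selection structures (see Example~\ref{ex:acyclic}). We leave two matters open. For $r<k$ we do not determine the largest number of exceptions that can be tolerated. We also do not know whether Corollary~\ref{cor:fractional} can be upgraded to a $(p,q)$-theorem.

\subsection*{Dol'nikov-type results}

Dol'nikov~\cite{Dolnikov} proved that $k+1$ families of convex sets in $\R^d$ have a common $k$-transversal if, within each family, any $d-k+1$ members intersect. The colorful version in~\cite[Cor.~1.11]{Sadovek} colors the union of the families and finds a transversal to one color class. We color each family separately and reach a color class in every one of them.

\begin{theorem}\label{thm:dolnikov}
Let $m=\dim_\R(\FF)(d-k)$ and $0<\alpha\le1$. Let each of the families $\F_1,\dots,\F_{k+1}$ of convex sets in $\FF^d$ be partitioned into $m+1$ nonempty color classes. Suppose that in each $\F_i$ at least an $\alpha$-fraction of the rainbow $(m+1)$-tuples have a common point. Then there is a $k$-flat that, for every $i$, meets at least a $\bigl(1-(1-\alpha)^{1/(m+1)}\bigr)$-fraction of some color class of $\F_i$.
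\end{theorem}

For $\alpha=1$ the flat is a transversal to an entire color class of each family. The number $m+1$ is needed even for a single family, by the following construction, which is also the main ingredient of Theorem~\ref{thm:sharp}(b).

\begin{theorem}\label{thm:mwise}
For all integers $1\le m\le d$ there is a finite family of convex polytopes in $\R^d$ in which any $m$ or fewer members have a common point, but which has no real $(d-m)$-transversal.
\end{theorem}

Such a family always has a $(d-m+1)$-transversal, by the theorem of Horn~\cite{Horn} and Klee~\cite{Klee}, so that dimension is optimal for all $m$ and $d$. The cases $m=1$ and $m=d$ are elementary, and an example for $m=2$, $d=3$ appears in the survey of B\'ar\'any and Kalai~\cite[Sec.~8]{BK}. In that case Rubin~\cite{Rubin} showed that some line nevertheless meets a constant fraction of the sets.

\subsection*{Outline of the paper}
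Section~\ref{sec:fillable} introduces fillable pairs and shows that a matroid with few faces removed gives rise to one. In Section~\ref{sec:vanishing} we use fillable pairs to prove the vanishing of a Stiefel--Whitney class. The main theorem and its variants are proved in Section~\ref{sec:proof-main}, and Theorem~\ref{thm:dolnikov} in Section~\ref{sec:dolnikov}. Section~\ref{sec:sharp} contains the constructions.

\section{Fillable pairs}
\label{sec:fillable}

The proofs in~\cite{Holmsen,Sadovek,Soberon} rely on the connectivity of induced subcomplexes, which may be lost once faces are removed from a matroid. In this section we isolate a weaker property (Definition~\ref{def:fillable}) and show that it survives the removal of few faces (Proposition~\ref{prop:count}). The use of generic linear forms to count faces goes back to Stanley~\cite{Stanley} and, for Helly-type problems, to Kalai~\cite{Kalai}.

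Fix an infinite field $\Bbbk$ of characteristic two. Simplicial complexes are finite and contain the empty face. We write $K[S]$ for the subcomplex of $K$ induced on $S$, and $\widetilde C(K)$ for the augmented chain complex over $\Bbbk$, in which the generator $[\sigma]$ has degree $|\sigma|-1$.

\begin{definition}\label{def:fillable}
Let $K$ be a simplicial complex whose vertices lie in a finite set $V$, and let $\LL\subseteq2^V$ be closed under taking supersets. The pair $(K,\LL)$ is \emph{$N$-fillable} if the following holds. For every simplicial complex $X$ of dimension at most $N$ and every inclusion-preserving map $T$ from the nonempty faces of $X$ to $\LL$, there is a chain map $f\colon\widetilde C(X)\to\widetilde C(K)$ with
\[
f[\emptyset]=[\emptyset]\qquad\text{and}\qquad f[\tau]\in\widetilde C(K[T(\tau)])\quad\text{for all }\tau\ne\emptyset.
\]
\end{definition}

Fillability is preserved when $K$ is enlarged or $\LL$ is shrunk, and it holds trivially if $\LL$ is empty. We verify it by the usual acyclic carrier argument, run in an auxiliary complex.

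\begin{lemma}\label{lem:carrier}
Let $D$ be a chain complex over $\Bbbk$ in nonnegative degrees, let $\xi\in D_0$, and let $\Omega\colon D\to\widetilde C(K)$ be a chain map of degree $-1$ with $\Omega(\xi)=[\emptyset]$. Suppose that there are subcomplexes $D(S)\subseteq D$ for $S\in\LL$, increasing with $S$, such that
\[
\xi\in D(S),\qquad \Omega(D(S))\subseteq\widetilde C(K[S]),\qquad H_j(D(S))=0\quad\text{for }0\le j\le N.
\]
Then $(K,\LL)$ is $N$-fillable.
\end{lemma}

\begin{proof}
Given $X$ and $T$, we define a chain map $h\colon\widetilde C(X)\to D$ of degree $1$, starting with $h[\emptyset]=\xi$. Let $\tau$ be a face of dimension $j$, where $0\le j\le N$, and suppose that $h$ is defined on its proper faces. Then $h(\partial[\tau])$ is a cycle of degree $j$ in $D(T(\tau))$, so it is the boundary of some $h[\tau]\in D_{j+1}(T(\tau))$. Now take $f=\Omega\circ h$.
\end{proof}

\begin{example}\label{ex:acyclic}
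If $\widetilde H_j(K[S];\Bbbk)=0$ for $-1\le j\le N-1$ and all $S\in\LL$, then $(K,\LL)$ is $N$-fillable. Indeed, take for $D(S)$ the complex $\widetilde C(K[S])$ shifted by one. In particular, every $N$-admissible selection structure in the sense of~\cite{Soberon} is $N$-fillable, since its complexes $K[S]$ are $(N-1)$-connected.
\end{example}

We now describe the auxiliary complex that we use for matroids. Let $M$ be a matroid on $V$, let $u\ge1$, and let $A=\Bbbk[x_1,\dots,x_u]$, with homogeneous parts $A_i$. Choose linear forms $y_v\in A_1$, for $v\in V$, such that any $u$ or fewer of them are linearly independent. For $n\ge0$ define a chain complex $D^n(M)$ in degrees $0\le j\le n$ by
\[
D^n_j(M)=\bigoplus_{\sigma\text{ independent},\ |\sigma|=j}A_{n-j}\,[\sigma],\qquad
\partial(P[\sigma])=\sum_{v\in\sigma}y_vP\,[\sigma\setminus\{v\}].
\]
Recall that a matroid is \emph{free} if all subsets of its ground set are independent.

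\begin{lemma}\label{lem:koszul}
Suppose that $\rank(M)\ge u+n-1$, or that $M$ is free and $\rank(M)\ge u$. Then $H_j(D^n(M))=0$ for all $j\ne n$.
\end{lemma}

\begin{proof}
We use induction on $|V|$. The claim is trivial for $n=0$, so let $n\ge1$; then $\rank(M)\ge u$ in both cases. Loops do not affect $D^n(M)$, so we delete them.

Suppose first that $M$ is free. Then $\bigoplus_nD^n(M)$ is the Koszul complex of the linear map $\Bbbk^V\to A_1$ given by $v\mapsto y_v$. This map is surjective; let $E$ be its kernel. After a change of basis in $\Bbbk^V$, the complex is the tensor product of the Koszul complex of $x_1,\dots,x_u$ with the exterior algebra $\bigwedge E$, on which the differential is zero. The first factor is a resolution of $\Bbbk$; see~\cite[Ch.~17]{Eisenbud}. Hence the homology in degree $j$ is $\bigwedge^jE$. It is represented by cycles with constant coefficients, and these lie in the summand $D^j(M)$.

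If $M$ is not free, choose an element $w$ of a circuit. The deletion $M\setminus w$ has the same rank as $M$, and the contraction $M/w$ has rank at least $u+(n-1)-1$. The complex $D^n(M\setminus w)$ is a subcomplex of $D^n(M)$, and the quotient is $D^{n-1}(M/w)$ with degrees raised by one. By induction, both have homology only in degree $n$. The long exact sequence finishes the proof.
\end{proof}

\begin{proposition}\label{prop:count}
Let $M$ be the direct sum of matroids $M_1,\dots,M_p$ on disjoint sets $V_1,\dots,V_p$ with union $V$. Let $n_j,u_j\ge1$ be integers with $n_1+\dots+n_p=N+1$ and $\rank(M_j)\ge u_j+n_j-1$. Let $\LL$ consist of the sets $S\subseteq V$ such that, for every $j$,
\[
\rank(S\cap V_j)\ge u_j+n_j-1,\qquad\text{or}\qquad M_j\text{ is free and }|S\cap V_j|\ge u_j.
\]
Call $B\subseteq V$ a \emph{test set} if it is independent and $|B\cap V_j|=n_j$ for all $j$. If fewer than
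\[
\prod_{j=1}^p\binom{u_j+n_j-1}{n_j}
\]
test sets are nonfaces of the simplicial complex $K$, then $(K,\LL)$ is $N$-fillable.
\end{proposition}

\begin{proof}
For each $j$ take a separate block of $u_j$ variables, and choose linear forms $y_v$ in these variables, for $v\in V_j$, as above. Put $y_\sigma=\prod_{v\in\sigma}y_v$. Let $Q$ be the space of polynomials that are homogeneous of degree $n_j$ in the $j$th block for every $j$. The dimension of $Q$ is the product in the statement. Hence there are a linear functional $\omega\colon Q\to\Bbbk$ and an element $\xi\in Q$ such that
\[
\omega(\xi)=1,\qquad\omega(y_B)=0\quad\text{for every test set }B\notin K.
\]

For $S\subseteq V$ put
\[
D(S)=D^{n_1}(M_1[S\cap V_1])\otimes\dots\otimes D^{n_p}(M_p[S\cap V_p]),
\]
and let $D=D(V)$. The complex $D(S)$ is spanned by the elements $P[\sigma]$ in which $\sigma\subseteq S$ is independent and $P$ is a polynomial with $y_\sigma P\in Q$. In particular, $D_0(S)=Q$ for every $S$. If $S\in\LL$, then by Lemma~\ref{lem:koszul} and the K\"unneth formula $D(S)$ has homology only in degree $N+1$.

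We claim that for every such generator $P[\sigma]$ of $D$, the polynomial $y_\sigma P$ is a linear combination of products $y_B$ over test sets $B\supseteq\sigma$. This is clear if $\sigma$ is a test set. Otherwise $|\sigma\cap V_j|<n_j$ for some $j$. Extending $\sigma\cap V_j$ to a basis of $M_j$ adds at least $u_j$ elements $v$, and their forms $y_v$ span all linear forms in the $j$th block. Since $P$ has positive degree in this block, we can write $y_\sigma P=\sum_vy_{\sigma\cup\{v\}}P_v$, with the sum taken over these elements. The claim follows by downward induction on $|\sigma|$.

If $\sigma\notin K$, then no superset of $\sigma$ is in $K$, so the claim gives $\omega(y_\sigma P)=0$. Therefore
\[
\Omega(P[\sigma])=\omega(y_\sigma P)\,[\sigma]
\]
defines a linear map $D\to\widetilde C(K)$ that sends $D(S)$ into $\widetilde C(K[S])$. It is a chain map, because $y_{\sigma\setminus\{v\}}\cdot y_vP=y_\sigma P$ for every $v\in\sigma$. Finally, $\Omega(\xi)=[\emptyset]$, so Lemma~\ref{lem:carrier} applies.
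\end{proof}

\section{Vanishing of a characteristic class}
\label{sec:vanishing}

In this section we turn fillability into a statement about vector bundles. We use the standard properties of Stiefel--Whitney classes from~\cite{MilnorStasheff}: they are natural, the top class is multiplicative under direct sums, and the top class of a bundle with a nowhere zero section vanishes.

\begin{lemma}\label{lem:vanishing}
Let $(K,\LL)$ be an $N$-fillable pair on $V$. Let $E$ be a real vector bundle of rank $N$ over a finite simplicial complex $X$, let $s_v$, for $v\in V$, be continuous sections of $E$, and put $S(x)=\{v\colon s_v(x)\ne0\}$. Suppose that for every $x\in X$ we have $S(x)\in\LL$ and
\[
0\notin\conv\{s_v(x)\colon v\in\sigma\}\qquad\text{for all }\sigma\in K[S(x)].
\]
Then $w_N(E)=0$ in $H^N(X;\Z_2)$.
\end{lemma}

\begin{proof}
Restriction to the $N$-skeleton is injective on $H^N$, so we may assume that $\dim X\le N$. The open sets $\{x\colon S\subseteq S(x)\}$, for $S\in\LL$, cover $X$. After subdividing $X$, we can choose for every vertex $z$ a set $S_z\in\LL$ such that $S_z\subseteq S(x)$ for all $x$ in the closed star of $z$. Put $T(\tau)=\bigcup_{z\in\tau}S_z$. Then $T$ is an inclusion-preserving map to $\LL$, and $T(\tau)\subseteq S(x)$ for all $x\in|\tau|$. Let $f$ be a chain map as in Definition~\ref{def:fillable}.

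Consider the subcomplex
\[
Y=\bigcup_{\tau}|\tau|\times\bigl|K[T(\tau)]\bigr|
\]
of the cell complex $|X|\times|K|$, and its projection $\pr\colon Y\to X$. Write points of $|K|$ in barycentric coordinates $\mu=(\mu_v)$. By hypothesis, the section $(x,\mu)\mapsto\sum_v\mu_vs_v(x)$ of $\pr^*E$ has no zero on $Y$. Thus $\pr^*w_N(E)=0$, and it remains to show that $\pr^*$ is injective.

Order the vertices of $X$, and compose the Alexander--Whitney diagonal with $\mathrm{id}\otimes f$. On unaugmented chains this gives the chain map
\[
g[z_0,\dots,z_j]=\sum_{a=0}^j[z_0,\dots,z_a]\otimes f[z_a,\dots,z_j].
\]
For $\tau=\{z_0,\dots,z_j\}$, all terms are supported in $|\tau|\times|K[T(\tau)]|$, so $g$ takes values in the cellular chain complex of $Y$. The projection kills the terms with $a<j$. The coefficients of $f[z_j]$ sum to one, because $f[\emptyset]=[\emptyset]$. Hence $\pr_*\circ g$ is the identity. It follows that $\pr^*$ is injective on cohomology with coefficients in $\Bbbk$, and therefore also with coefficients in $\Z_2$.
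\end{proof}

\section{Proof of the main theorem}
\label{sec:proof-main}

In this section we prove a transversal theorem for arbitrary fillable pairs, and deduce Theorems~\ref{thm:main} and~\ref{thm:several} and the upper bounds of Corollary~\ref{cor:fractional} from it. The nearest-point sections in the proof are the summands of the test map of McGinnis and Sadovek~\cite{MS}. Multiplying characteristic classes on the Grassmannian in order to combine several families is the method of Dol'nikov~\cite{Dolnikov} and of \v{Z}ivaljevi\'c and Vre\'cica~\cite{ZV}; see also Montejano and Karasev~\cite{MK}.

\begin{theorem}\label{thm:general}
Let $r_1,\dots,r_s\ge0$ satisfy $\sum_i(r_i+1)\le k+1$. For each $i$, let $\F_i$ be a family of compact convex sets in $\FF^d$, let $\phi_i\colon\F_i\to\FF^{r_i}$, and let $\LL_i\subseteq2^{\F_i}$ be such that $(K_{\phi_i},\LL_i)$ is $N(r_i)$-fillable. Then there is a $k$-flat $L$ with
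\[
\{F\in\F_i\colon F\cap L=\emptyset\}\notin\LL_i\qquad\text{for all } i=1,\dots,s.
\]
\end{theorem}

\begin{proof}
Let $G$ be the Grassmannian of $(d-k)$-dimensional $\FF$-linear subspaces $W\subseteq\FF^{d+1}$. Let $\gamma$ be its tautological bundle, regarded as a real bundle, and let $w$ be the top Stiefel--Whitney class of $\gamma$. We recall why
\begin{equation}\label{eq:nonzero}
w^{k+1}\ne0.
\end{equation}
The rank of $\gamma^{\oplus(k+1)}$ equals $\dim_\R G$. Its section $W\mapsto(\proj_We_1,\dots,\proj_We_{k+1})$ vanishes only at the orthogonal complement of $e_1,\dots,e_{k+1}$, and this zero is transverse. The top class of the bundle, evaluated on the fundamental class of $G$, counts such zeros modulo two.

Write $\hat q=(q,1)$ and $\hat F=F\times\{1\}$. For a compact convex set $F\subseteq\FF^d$, let $p_F(W)$ be the point of $\proj_W\hat F$ nearest to the origin. This is a continuous section of $\gamma$, and it vanishes exactly when $W^\perp$ meets $\hat F$. We take inner products to be linear in the first argument. By convexity,
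\begin{equation}\label{eq:nearest}
\re\langle\hat q,p_F(W)\rangle\ge\|p_F(W)\|^2\qquad\text{for all }q\in F.
\end{equation}
Put $S_i(W)=\{F\in\F_i\colon p_F(W)\ne0\}$ and $U_i=\{W\in G\colon S_i(W)\in\LL_i\}$. Since $\LL_i$ is closed under taking supersets, $U_i$ is open.

We first show that $w^{r_i+1}$ vanishes on every finite complex contained in $U_i$. Fix $i$, and write $r=r_i$ and $\phi=\phi_i=(\phi^1,\dots,\phi^r)$. For $F\in\F_i$ define a section of the bundle $\gamma^{\oplus(r+1)}$, which has rank $N(r)$, by
\[
s_F(W)=\bigl(p_F(W),\ \overline{\phi^1(F)}\,p_F(W),\ \dots,\ \overline{\phi^r(F)}\,p_F(W)\bigr).
\]
It is nonzero exactly when $F\in S_i(W)$. Suppose that $\I\subseteq S_i(W)$ is $\phi$-consistent and that $\sum_{F\in\I}\mu_Fs_F(W)=0$, where the $\mu_F\ge0$ sum to one. Choose an orthonormal basis $v_1,\dots,v_{d-k}$ of $W$ and put $a_{j,F}=\mu_F\langle v_j,p_F(W)\rangle$. These scalars are not all zero, and they satisfy $\sum_Fa_{j,F}=0$ and $\sum_Fa_{j,F}\phi(F)=0$ for all $j$. Definition~\ref{def:consistent} provides $\lambda_F\ge0$ and $q_F\in F$ such that $\sum_F\lambda_Fa_{j,F}\hat q_F=0$ for all $j$ and $\lambda_F\mu_F>0$ for some $F$. Taking the inner product of the $j$th equation with $v_j$ and summing over $j$, we obtain
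\[
0=\sum_{F\in\I}\lambda_F\mu_F\sum_{j=1}^{d-k}\langle\hat q_F,v_j\rangle\langle v_j,p_F(W)\rangle
=\sum_{F\in\I}\lambda_F\mu_F\langle\hat q_F,p_F(W)\rangle.
\]
By~\eqref{eq:nearest}, the right-hand side has positive real part, a contradiction. So Lemma~\ref{lem:vanishing} applies to every finite complex in $U_i$, and shows that $w_{N(r)}(\gamma^{\oplus(r+1)})=w^{r+1}$ vanishes on it.

Suppose now that $U_1,\dots,U_s$ cover $G$. Triangulate $G$ so finely that each closed simplex lies in some $U_i$, and let $X_i$ be the subcomplex formed by the closed simplices contained in $U_i$. The class $w^{r_i+1}$ comes from $H^*(G,X_i;\Z_2)$. The product of these classes therefore comes from $H^*(G,X_1\cup\dots\cup X_s;\Z_2)=0$. Since $\sum_i(r_i+1)\le k+1$, this contradicts~\eqref{eq:nonzero}.

Hence some $W\in G$ satisfies $S_i(W)\notin\LL_i$ for all $i$. The set $\{q\in\FF^d\colon\hat q\in W^\perp\}$ is either a $k$-flat or empty. Let $L$ be a $k$-flat that contains it. All members of $\F_i$ missed by $L$ belong to $S_i(W)$, so they do not form a set of $\LL_i$.
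\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:several}]
Let $\F$, $M$, $\phi$, and $t$ be as in Theorem~\ref{thm:main}, and let $\LL=\{S\subseteq\F\colon\rank(S)\ge t+1\}$. The pair $(K_\phi,\LL)$ is $N$-fillable. This is trivial if $\rank(M)\le t$. Otherwise it follows from Proposition~\ref{prop:count} with $p=1$, $n_1=N+1$, and $u_1=t-N+1$, because then $u_1+n_1-1=t+1$. Theorem~\ref{thm:general}, applied to these pairs, gives Theorem~\ref{thm:several}. For Theorem~\ref{thm:main}, take $s=1$ and let $\G$ consist of the sets met by the flat.
\end{proof}

\begin{proof}[Proof of the upper bounds in Corollary~\ref{cor:fractional}]
(a) The hypothesis says that fewer than $\binom{n-b}{N+1}$ subfamilies of size $N+1$ are inconsistent. In particular, $u=n-b-N\ge1$. Apply Proposition~\ref{prop:count} to the free matroid on $\F$, with $p=1$, $n_1=N+1$, and $u_1=u$. By Theorem~\ref{thm:general}, some $k$-flat misses fewer than $u$ sets, so it meets at least $N+b+1$.

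For the second assertion, let $c$ be the largest number of members met by a $k$-flat. The case $b=0$ gives $c\ge N+1$. For $b=c-N$ the conclusion of the first assertion fails, and therefore
\[
1-\alpha\ge\binom{n-c+N}{N+1}\Big/\binom n{N+1}\ge\Bigl(1-\frac cn\Bigr)^{N+1}.
\]
This is the inequality $c\ge\beta n$.

(b) Put $u_j=\lfloor(1-\beta)|\CC_j|\rfloor+1\le|\CC_j|$. At most $(1-\beta)^{N+1}\prod_j|\CC_j|<\prod_ju_j$ rainbow subfamilies of size $N+1$ are inconsistent. Apply Proposition~\ref{prop:count} to the free matroids on the classes $\CC_j$, with all $n_j=1$. It shows that $(K_\phi,\LL)$ is $N$-fillable for
\begin{equation}\label{eq:colorful}
\LL=\{S\subseteq\F\colon|S\cap\CC_j|>(1-\beta)|\CC_j|\text{ for all }j\}.
\end{equation}
Theorem~\ref{thm:general} completes the proof.
\end{proof}

\section{Proof of the Dol'nikov-type theorem}
\label{sec:dolnikov}

In this section we prove Theorem~\ref{thm:dolnikov}. Choose a common point for each intersecting rainbow $(m+1)$-tuple. Replace every set by the convex hull of one of its points and of the chosen points that it contains. This preserves the hypothesis, so we may assume that all sets are compact.

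Let $\phi_i$ be the constant function $\F_i\to\FF^0$, and note that $N(0)=m$. A subfamily with a common point $q$ is $\phi_i$-consistent, since we may take $\lambda_F=1$ and $q_F=q$. Define $\LL_i$ by~\eqref{eq:colorful}, using the color classes of $\F_i$. As in the proof of Corollary~\ref{cor:fractional}(b), the pair $(K_{\phi_i},\LL_i)$ is $m$-fillable. Theorem~\ref{thm:general}, with $s=k+1$ and all $r_i=0$, yields the required flat. \qed

\section{Optimality of the bounds}
\label{sec:sharp}

In this section we give two constructions. The first treats the case $r=k$, by transferring the extremal hyperplane arrangements for the fractional Helly theorem~\cite{Kalai} to the space of affine maps. The second proves Theorem~\ref{thm:mwise} and, with it, Theorem~\ref{thm:sharp}(b).

\subsection*{The number of exceptions}

Let $r=k$ and $N=N(k)$, and write $\FF^d=\FF^k\times\FF^{d-k}$. The $\FF$-affine maps $\FF^k\to\FF^{d-k}$ form a real vector space $\mathcal A$ of dimension $N$. A $k$-flat is either the graph of some $A\in\mathcal A$, or it projects onto a proper affine subspace of $\FF^k$.

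Each of our sets $F$ will lie in a fiber $\{x\}\times\FF^{d-k}$, and we put $\phi(F)=x$. If the graph of some $A\in\mathcal A$ meets all members of a subfamily, then that subfamily is $\phi$-consistent: take $\lambda_F=1$ and $q_F=(\phi(F),A(\phi(F)))$.

For $c$ in a finite index set, choose $x_c\in\FF^k$, $v_c\in\FF^{d-k}$, and $b_c\in\R$, and put $\ell_c(A)=\re\langle A(x_c),v_c\rangle$. For $A\ne0$ the real polynomial $(x,v)\mapsto\re\langle A(x),v\rangle$ is nonzero. Choosing the triples generically, one after another, we can therefore arrange that
\begin{itemize}
\item any $N$ or fewer of the functionals $\ell_c$ are linearly independent;
\item no $N+1$ of the hyperplanes $\ell_c=b_c$ in $\mathcal A$ have a common point;
\item any $k+1$ or fewer of the points $x_c$ are affinely independent.
\end{itemize}

For a set $J$ of at most $N+1$ indices and signs $\varepsilon_c\in\{+1,-1\}$, consider the system
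\begin{equation}\label{eq:system}
\varepsilon_c(\ell_c(A)-b_c)>0\qquad\text{for all }c\in J.
\end{equation}
It is solvable if $|J|\le N$. If $|J|=N+1$, then the image of $A\mapsto(\ell_c(A)-b_c)_{c\in J}$ is an affine hyperplane $\sum_c\kappa_c\zeta_c=1$ in $\R^J$ with all $\kappa_c\ne0$. Such a hyperplane meets all open orthants but one, so exactly one choice of signs is unsolvable.

Fix a solution of each solvable system~\eqref{eq:system}. For each $J$ with $|J|\le N$, fix also a solution of the equations $\ell_c(A)=b_c$, $c\in J$. Let $z_0,\dots,z_k\in\FF^k$ be affinely independent. Choose $\eta>0$ so that the fixed solutions of~\eqref{eq:system} satisfy their inequalities with left-hand sides at least $\eta$. Choose a closed ball $B\subseteq\FF^{d-k}$ containing the values of all the fixed maps at all the points $x_c$ and $z_i$. Define
\begin{align*}
F_c^\pm&=\{x_c\}\times\{y\in B\colon\pm(\re\langle y,v_c\rangle-b_c)\ge\eta\},\\
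F_c^0&=\{x_c\}\times\{y\in B\colon\re\langle y,v_c\rangle=b_c\},\\
B_i&=\{z_i\}\times B.
\end{align*}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
For $c=1,\dots,t+1$, let the $c$th color class consist of $F_c^+$, $F_c^-$, and copies of $B_0,\dots,B_k$. A $k$-flat that meets all the $B_i$ is a graph, and a graph cannot meet both $F_c^+$ and $F_c^-$. So no class has a $k$-transversal.

The members of the form $F_c^\pm$ in a rainbow subfamily of size $N+1$ determine a system~\eqref{eq:system}. If the system is solvable, then the graph of its fixed solution meets the whole subfamily, which is therefore consistent. Thus each set of $N+1$ colors contributes at most one inconsistent rainbow subfamily. The total is at most $\binom{t+1}{N+1}$, and by Theorem~\ref{thm:main} it is not smaller.
\end{proof}

\begin{proof}[Proof of the optimality in Corollary~\ref{cor:fractional}]
A graph meets at most $N$ of the sets $F_c^0$, and any other $k$-flat meets at most $k\le N$ of them. A subfamily formed by at most $N$ of these sets and any number of copies of $B_0$ is consistent.

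For (a), take $n-b$ sets $F_c^0$ and $b$ copies of $B_0$. At least $\binom n{N+1}-\binom{n-b}{N+1}$ subfamilies of size $N+1$ are consistent, and no flat meets more than $N+b$ members. If $n-b=\lfloor(1-\beta)n\rfloor$, then at least an $\alpha$-fraction are consistent, while no flat meets more than $\beta n+N+1$ members. For (b), take this last family as each of the color classes. Letting $n\to\infty$ shows that $\beta$ cannot be increased in either part.
\end{proof}

\subsection*{The number of colors}

The polytopes in Theorem~\ref{thm:mwise} will be cut out of a cube by half-spaces. The next lemma supplies their normal vectors.

\begin{lemma}\label{lem:normals}
For $1\le m\le d$ there is a compact set $U\subseteq\R^d$ with the following properties.
\begin{enumerate}
\item[(i)] For all $u_1,\dots,u_m\in U$, not necessarily distinct, $0\notin\conv\{u_1,\dots,u_m\}$.
\item[(ii)] For every $m$-dimensional linear subspace $W\subseteq\R^d$ and every unit vector $w\in W$, some $u\in U\cap W$ satisfies $\langle u,w\rangle<0$.
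\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the compact metric space of all pairs $p=(W,w)$ as in (ii). For $O\subseteq P\times\R^d$, write $O(p)=\{u\in W\colon(p,u)\in O\}$. Call $O$ \emph{admissible} if it is open and $O(p)\ne\emptyset$ for every $p\in P$. The set
\[
O_0=\{((W,w),u)\colon\langle u,w\rangle<0\}
\]
is admissible. We will shrink it in finitely many steps.

Given $p_1,\dots,p_m\in P$, a generic linear map $\pi\colon\R^d\to\R^m$ is bijective on each of the $m$ corresponding subspaces. It remains bijective on $W$ for all $(W,w)$ in some compact neighborhood of $\{p_1,\dots,p_m\}$. Since $P^m$ is compact, we obtain compact sets $C_1,\dots,C_h\subseteq P$ and linear maps $\pi_1,\dots,\pi_h\colon\R^d\to\R^m$ such that
\begin{itemize}
\item $\pi_j|_W$ is bijective whenever $(W,w)\in C_j$;
\item any $m$ points of $P$ lie in a common $C_j$.
\end{itemize}
Fix also a countable dense set $Z\subseteq\R^m$ in which any $m$ or fewer distinct points are linearly independent. It can be built point by point from a countable base of the topology.

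Suppose that an admissible set $O_{j-1}$ has been constructed. For $z\in Z$, the set
\[
\{p=(W,w)\in C_j\colon(\pi_j|_W)^{-1}(z)\in O_{j-1}(p)\}
\]
is open in $C_j$. These sets cover $C_j$, because $\pi_j(O_{j-1}(p))$ is a nonempty open subset of $\R^m$ for each $p\in C_j$. Let $Z_j\subseteq Z$ be a finite set that indexes a subcover. The convex hulls of at most $m$ points of $Z_j$ all have distance at least some $\varepsilon_j>0$ from the origin. Let $Z_j^+$ be the open $\varepsilon_j$-neighborhood of $Z_j$. Then no $m$ points of $Z_j^+$ have the origin in their convex hull. Put
\[
O_j=\{(p,u)\in O_{j-1}\colon p\notin C_j\ \text{ or }\ \pi_j(u)\in Z_j^+\}.
\]
This set is open because $C_j$ is closed, and it is admissible by the choice of $Z_j$.

Let $O=O_h$, and let $u_i\in O(p_i)$ for $i=1,\dots,m$. Some $C_j$ contains all the $p_i$, and then all $\pi_j(u_i)$ lie in $Z_j^+$. Hence $0\notin\conv\{u_1,\dots,u_m\}$. So the set $\bigcup_pO(p)$ has properties (i) and (ii), and it remains to find a compact subset of it that meets every $O(p)$.

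For each $p\in P$ choose $u_p\in O(p)$. Since $O$ is open, $p$ has a compact neighborhood $R_p$ such that $\proj_{W'}u_p\in O(p')$ for all $p'=(W',w')\in R_p$. Finitely many of the $R_p$ cover $P$. We take for $U$ the union of the corresponding compact sets $\{\proj_{W'}u_p\colon(W',w')\in R_p\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mwise}]
Let $U$ be given by Lemma~\ref{lem:normals}. By compactness there is $\varepsilon>0$ such that, for all $u_1,\dots,u_m\in U$, the point $z$ of $\conv\{u_1,\dots,u_m\}$ nearest to the origin has norm at least $\varepsilon$. The point $x=z/\|z\|^2$ then satisfies $\|x\|\le1/\varepsilon$ and $\langle u_i,x\rangle\ge1$ for all $i$. Let $\Gamma$ be a cube containing the ball of radius $1/\varepsilon$ about the origin. Then any $m$ or fewer of the polytopes
\[
H_u=\{x\in\Gamma\colon\langle u,x\rangle\ge1\},\qquad u\in U,
\]
have a common point.

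Every $(d-m)$-flat has the form $\lambda w+W^\perp$, where $\lambda\ge0$ and $(W,w)$ is as in (ii). If $u\in U\cap W$ and $\langle u,w\rangle<0$, then $\langle u,\cdot\rangle\le0$ on this flat, so the flat misses $H_u$. The $(d-m)$-flats that meet $\Gamma$ form a compact space, and those that meet a given $H_u$ form a closed subset of it. We have shown that these closed subsets have empty intersection. Hence finitely many of them already do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
Put $m=\dim_\R(\FF)(d-k)$, so that $N=m(r+1)$. Apply Theorem~\ref{thm:mwise} in the real vector space underlying $\FF^d$. It gives a family $\mathcal H$ in which any $m$ or fewer members intersect and which has no real transversal of codimension $m$. In particular, $\mathcal H$ has no $k$-transversal. For $0\le i\le r$ and $1\le c\le m$, let the color class $\CC_{i,c}$ be a copy of $\mathcal H$. Let $z_0,\dots,z_r\in\FF^r$ be affinely independent, and let $\phi$ take the value $z_i$ on $\CC_{i,c}$.

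Let $\I$ be a rainbow subfamily, let $a_{j,F}$ be scalars as in Definition~\ref{def:consistent}, and put $\I_i=\I\cap\phi^{-1}(z_i)$. Affine independence gives $\sum_{F\in\I_i}a_{j,F}=0$ for all $i$ and $j$. Choose $i$ such that $a_{j,F}\ne0$ for some $j$ and some $F\in\I_i$. Since $|\I_i|\le m$, the members of $\I_i$ have a common point $q$. Set $\lambda_F=1$ and $q_F=q$ for $F\in\I_i$. For the other members of $\I$, set $\lambda_F=0$ and choose $q_F\in F$ arbitrarily. This shows that $\I$ is $\phi$-consistent.
\end{proof}

\end{document}
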